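\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{propo}[theo]{Proposition}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}

\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Essential spectrum: a short proof]
{On the essential spectrum over geometrically finite orbifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the theorems of Ballmann and Polymerakis on the essential spectrum of elliptic operators over geometrically finite orbifolds from one explicit Lipschitz function on the universal cover. Their hypothesis on the covariant derivative of the curvature tensor turns out to be unnecessary.
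\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Ballmann and Polymerakis \cite{BP} proved, for large classes of elliptic operators, that a geometrically finite orbifold has no essential spectrum beyond that of its universal cover. We give a short proof of their results. It rests on an isometric embedding between the two $L^2$-spaces which depends only on the geometry and serves for all the operators at once.

We keep the setting and notation of \cite{BP}. Thus $X$ is a Hadamard manifold of dimension $m$ with sectional curvature $-b^2\le K\le-a^2<0$, $\Gamma$ is a discrete group of isometries of $X$, and $O=\Gamma\backslash X$. The ideal boundary $X_\iota$ of $X$ is the disjoint union of the \emph{limit set} $\Lambda$ and the \emph{domain of discontinuity} $\Omega$ of $\Gamma$.

We fix a Riemannian vector bundle $E$ over $O$, a metric connection $\nabla$ on $E$, and an elliptic differential operator $A$ on $E$, with principal symbol $\sigma_A$. Their lifts to $X$ carry the same names. As in \cite{BP}, it is a standing assumption that $A$ is essentially self-adjoint on compactly supported smooth sections, over $O$ as well as over $X$. For $M\in\{O,X\}$, we write $\spec(A,M)$ and $\spec_{\ess}(A,M)$ for the spectrum and the essential spectrum of its closure in $L^2(M,E)$, and we set $\lambda_{\ess}(A,M)=\inf\spec_{\ess}(A,M)$.

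The operator $A$ is called \emph{uniform} if its lift commutes with a group $G$ of automorphisms of the Riemannian bundle $E\to X$ which induces a cocompact isometric action on $X$. For such operators, one inclusion between the spectra is easy and well known; see \cite[Proposition A]{BP} and \cite[Theorem C]{CP}.

\begin{propo}\label{easy}
For uniform $A$ and non-empty $\Omega$, we have
\[
\spec(A,X)=\spec_{\ess}(A,X)\subseteq\spec_{\ess}(A,O).
\]
\end{propo}

\subsection{Main results}
The next three statements go in the opposite direction. They are Theorems B--D of \cite{BP}, the last one with one hypothesis removed. An operator is of \emph{Laplace type} if it has the form $A=\nabla^*\nabla+B$ with $B$ of order at most one. In a local orthonormal frame $(X_i)$, we then have $B=\sum\sigma_B(X_i)\nabla_{X_i}+V$ with a field $V$ of endomorphisms, the \emph{potential}.

\begin{theo}\label{bottom}
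Let $O$ be geometrically finite and $A$ be of Laplace type. If $A$ is bounded from below over $X$, then it is bounded from below over $O$, and
\[
\lambda_{\ess}(A,O)\ge\lambda_{\ess}(A,X),
\]
with equality if $A$ is uniform and $O$ has infinite volume.
\end{theo}

\begin{theo}\label{first}
Let $O$ be geometrically finite and $A$ be of order one with bounded principal symbol. Then
\[
\spec_{\ess}(A,O)\subseteq\spec_{\ess}(A,X),
\]
with equality if $A$ is uniform and $O$ has infinite volume.
\end{theo}

\begin{theo}\label{second}
Let $O$ be geometrically finite and $A=\nabla^*\nabla+B$ be of Laplace type, with $\sigma_B$ bounded and $V$ bounded from below. Then $A$ is bounded from below over $X$ and over $O$, and
\[
\spec_{\ess}(A,O)\subseteq\spec_{\ess}(A,X),
\]
with equality if $A$ is uniform and $O$ has infinite volume.
\end{theo}

In \cite{BP}, Theorem \ref{second} and its corollary on Schr\"odinger operators carry the further assumption $\|\nabla R\|_\infty<\infty$ on the curvature tensor $R$.

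We obtain all three theorems from the following statement, in which no operator occurs. Let $r$ be the distance in $O$ to some chosen point.

\begin{theo}\label{cutoff}
If $O$ is geometrically finite, then there is a Lipschitz function $\chi\colon X\to[0,1]$ whose translates $\chi\circ\gamma$, $\gamma\in\Gamma$, have a locally finite family of supports and satisfy
\[
\sum_{\gamma\in\Gamma}(\chi\circ\gamma)^2=1
\quad\text{and}\quad
\omega^2:=\sum_{\gamma\in\Gamma}|\nabla(\chi\circ\gamma)|^2\le\frac{C}{1+r},
\]
the latter almost everywhere and for some constant $C$.
\end{theo}

By the first property, lifting a section to $X$ and multiplying it by $\chi$ is an isometric embedding $L^2(O,E)\to L^2(X,E)$. By the second, the error in commuting this embedding with $A$ vanishes at infinity.

\subsection{Earlier work and comments}
Special cases of Theorems \ref{bottom}--\ref{second} precede \cite{BP}. Mazzeo and Phillips \cite{MP} treated differential forms on real hyperbolic manifolds, Bunke and Olbrich \cite{BO} convex cocompact locally symmetric spaces, and Hamenst\"adt \cite{Ha} and Li \cite{Li} the Laplacian on functions. In full generality, we know of no earlier proof other than the one in \cite{BP}.

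That proof has three parts. Following \cite{Li}, test sections are first localized by a quadratic partition of unity which is pulled back from the convex core. The pieces in the cusps are then lifted to $X$ by means of the structure theory of parabolic groups and Polymerakis' results on amenable coverings \cite{Po}. Finally, for Theorem \ref{second}, the Hessians of the cutoff functions are estimated. This requires smoothing the convex core and controlling variational derivatives of Jacobi fields.

From \cite{BP,Li} we retain the use of a quadratic partition of unity and of the contracting projection to the convex core. The second part is replaced by an integral along geodesic rays, formula \eqref{defF}. The third part disappears, because a weak form of Weyl's criterion needs only first derivatives of $\chi$. No result of \cite{BP} or \cite{Po} is used. Apart from textbook geometry and analysis, we quote only the basic facts on geometric finiteness listed in Section \ref{secgf}, which \cite{BP} uses too.

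The devices that we combine are known from other contexts. Cutting off lifted functions goes back to Brooks \cite{Br}; see also \cite{BMP,Po}. Averaging along rays is the usual way to prove that hyperbolic groups act amenably on their boundaries \cite{Ad,Ge,Ka}. Taking norms over the translates of a fundamental domain is the trick behind Herz' majorization principle \cite{He}. Lemma \ref{weyl} is a variant of the Weyl criterion for quadratic forms in the appendix of Krej\v{c}i\v{r}\'{\i}k and Lu \cite{KL}, who learned it from Iftimie and also use it to avoid hypotheses on derivatives of curvature; compare with \cite{CL}. Identity \eqref{ims} is a form of the IMS localization formula \cite[Theorem 3.2]{CFKS}.

\subsection{Structure of the article}
Section \ref{secpre} contains two standard lemmas, with proofs. In Section \ref{secgf}, we isolate the consequence of geometric finiteness that we need. Theorem \ref{cutoff} is proved in Section \ref{seccut}, and the spectral statements in Section \ref{secmain}.

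\section{Preliminaries and terminology}\label{secpre}

The letter $C$ stands for a positive constant which may change from one occurrence to the next. We identify functions and sections over $O$ with $\Gamma$-invariant ones over $X$. Where necessary, a subscript $O$ or $X$ indicates over which space an $L^2$-norm or $L^2$-product is taken.

\subsection{Projection to convex subsets}
For a non-empty, closed, and convex subset $Y\subseteq X$, let $\pi_Y\colon X\to Y$ be the nearest point projection.

\begin{lem}\label{contract}
For all $x,y\in X$ with $d(x,y)\le1$,
\[
d(\pi_Yx,\pi_Yy)\le2e^{a}e^{-a\,d(x,Y)}d(x,y).
\]
\end{lem}

\begin{proof}
We may assume that $\ell=d(\pi_Yx,\pi_Yy)>0$. Let $L\colon\R\to X$ be the unit speed geodesic with $L(0)=\pi_Yx$ and $L(\ell)=\pi_Yy$, and define $\tau\colon X\to\R$ by $\pi_Lz=L(\tau(z))$. The normal exponential map of $L$ is a diffeomorphism, so $\tau$ is smooth.

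Let $\rho=d(z,L)>0$, and let $w\in T_zX$ satisfy $d\tau(w)\ne0$. As $z$ moves with velocity $w$, the unit speed perpendicular from $L$ to $z$ varies with a normal Jacobi field $J$ such that $J(0)=d\tau(w)L'$, $J'(0)\perp L'$, and $J(\rho)$ is the normal component of $w$. Thus $|J|'(0)=0$, and $|J|''\ge a^2|J|$ by the Jacobi equation. It follows that $|w|\ge|J(\rho)|\ge\cosh(a\rho)|d\tau(w)|$. Hence
\begin{equation}\label{tau}
|\nabla\tau(z)|\le2e^{-a\,d(z,L)}\quad\text{for all $z\in X$}.
\end{equation}

Since $L([0,\ell])\subseteq Y$, the strictly convex function $d(x,L(t))^2$ attains its minimum over $[0,\ell]$ at $t=0$. Therefore $\tau(x)\le0$, and likewise $\tau(y)\ge\ell$. So $\tau$ maps some subsegment of $[x,y]$ onto $[0,\ell]$. For $z$ in this subsegment, $\pi_Lz\in Y$ and hence $d(z,L)\ge d(z,Y)\ge d(x,Y)-1$. Now integrate \eqref{tau} along the subsegment.
\end{proof}

\subsection{Weyl sequences}\label{subweyl}
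Let $\lambda\in\spec_{\ess}(A,O)$. Since $C^\infty_c(O,E)$ is a core for the closure of $A$, it contains a \emph{Weyl sequence} for $\lambda$, that is, a sequence with
\[
\|u_n\|_O=1,\qquad u_n\to0\text{ weakly},\qquad\|(A-\lambda)u_n\|_O\to0.
\]
If $A$ has order $k$, interior elliptic estimates bound the $u_n$ in $W^{k,2}$ on each ball of $X$. By Rellich's theorem,
\begin{equation}\label{local}
u_n\to0\quad\text{in $W^{k-1,2}_{\rm loc}$}.
\end{equation}
Over $X$, we will recognize essential spectrum by the following criterion. It does not require the vectors $w_n$ to lie in the domain of the operator.

\begin{lem}\label{weyl}
Let $w_n\in L^2(X,E)$ be unit vectors which converge weakly to zero, and let $\lambda\in\R$. Suppose that there are $\ve_n\to0$ such that
\[
|\la w_n,(A-\lambda)v\ra_X|\le\ve_n(\|v\|_X+\|Av\|_X)
\]
for all $v\in C^\infty_c(X,E)$. Then $\lambda\in\spec_{\ess}(A,X)$.
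\end{lem}

\begin{proof}
The inequality extends to all $v$ in the domain of the closure $\bar A$. Suppose that $\lambda\notin\spec_{\ess}(A,X)$. Then the orthogonal projection $P$ onto $\ker(\bar A-\lambda)$ has finite rank, and $\bar A-\lambda$ has a bounded inverse on $\ker P$. So we can solve $(\bar A-\lambda)v_n=w_n-Pw_n$ with $\|v_n\|+\|\bar Av_n\|$ bounded. Taking $v=v_n$ gives $1-\|Pw_n\|^2\to0$. But $Pw_n\to0$ since $P$ has finite rank, a contradiction.
\end{proof}

\section{Geometrically finite orbifolds}\label{secgf}

\subsection{Ends and convex hull}
The group $\Gamma$ acts properly discontinuously on $X\cup\Omega$ \cite[Proposition 3.2.6]{Bo}. By definition \cite[p.\,265]{Bo}, $O$ is \emph{geometrically finite} if the ends of $M_c=\Gamma\backslash(X\cup\Omega)$ are finite in number and parabolic. Of the definition of a \emph{parabolic end} \cite[p.\,264]{Bo}, we need only this much: there is a point $p\in X_\iota$, with stabilizer $\Gamma_p$, such that the end has a basis of neighborhoods $\Gamma_p\backslash N$, where $N\subseteq X\cup\Omega$ is open and
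\begin{equation}\label{precise}
\gamma N=N\text{ for $\gamma\in\Gamma_p$},\qquad
\gamma N\cap N=\emptyset\text{ for $\gamma\in\Gamma\setminus\Gamma_p$}.
\end{equation}

If $|\Lambda|\ge2$, the closed convex hull of $\Lambda$ in $X\cup X_\iota$ meets $X_\iota$ only in $\Lambda$; see \cite[Theorem 3.3]{An} or \cite[Corollary 2.5.3]{Bo}. Its part in $X$ is therefore closed in $X\cup\Omega$. The image of this part in $O$ is the \emph{convex core}.

One more fact is needed, only for the equality statements. If $O$ is geometrically finite, then its convex core has finite volume; see property F5 in \cite{Bo}, or \cite[Theorem 1.4]{KaL}. If $\Omega=\emptyset$, the convex core is all of $O$. Hence, for geometrically finite $O$,
\begin{equation}\label{volume}
\operatorname{vol}O=\infty\quad\Longrightarrow\quad\Omega\ne\emptyset.
\end{equation}

\subsection{Directions into the cusps}
Outside a compact set, each point of the convex core belongs to a definite cusp. We state this in a form which covers elementary groups as well.

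\begin{lem}\label{cusps}
If $O$ is geometrically finite, then there are non-empty, closed, $\Gamma$-invariant sets $H_0\subseteq H\subseteq X$, with $H$ convex and $\Gamma\backslash H_0$ compact, and a locally constant, $\Gamma$-equivariant map $p\colon H\setminus H_0\to X_\iota$.
\end{lem}

\begin{proof}
If $\Lambda=\emptyset$, then $\Gamma$ is finite, and we let $H=H_0$ consist of a fixed point of $\Gamma$. If $\Lambda$ is a single point, we let $H=X$, $H_0$ be an orbit, and $p$ be the constant map to $\Lambda$.

Otherwise, let $H\subseteq X$ be the preimage of the convex core. Choose pairwise disjoint neighborhoods $\Gamma_{p_i}\backslash N_i$ of the ends of $M_c$ as in \eqref{precise}. Their union has compact complement in $M_c$, and $\Gamma\backslash H$ is closed in $M_c$. Hence the part of $H$ outside all the $\gamma N_i$ is compact modulo $\Gamma$. Let $H_0$ be the union of this part with one orbit in $H$. The open sets $\gamma N_i$, indexed by $i$ and the cosets $\gamma\Gamma_{p_i}$, are pairwise disjoint. Set $p(x)=\gamma p_i$ if $x\in\gamma N_i$.
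\end{proof}

\section{An adapted cutoff function}\label{seccut}

Let $O$ be geometrically finite, choose $H$, $H_0$, and $p$ as in Lemma \ref{cusps}, and set $h=d(\,\cdot\,,H_0)$. The function $h$ is $\Gamma$-invariant and $1$-Lipschitz, and $h-r$ is bounded. In this section, $\|\cdot\|$ and $\la\cdot\,,\cdot\ra$ refer to $L^2(X)$.

\subsection{Averaging along rays}
For $x\in X$, consider the bump function $\mu(x)=\max\{2-d(x,\cdot\,),0\}\in L^2(X)$. The curvature bounds give uniform positive upper and lower bounds for the volume of balls of a given radius. Hence
\begin{gather}
\|\mu(x)\|\le C,\qquad\|\mu(x)-\mu(y)\|\le C\,d(x,y),\label{mu1}\\
\la\mu(x),\mu(y)\ra\ge1/C\quad\text{if $d(x,y)\le1$}.\label{mu2}
\end{gather}
For \eqref{mu2}, note that both functions are at least one on the ball of radius $1/2$ about the midpoint of $[x,y]$.

Define $F\colon H\to L^2(X)$ by
\begin{equation}\label{defF}
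F(x)=\mu(x)+\int_0^{h(x)}\mu(c_x(t))\,dt,
\end{equation}
where $c_x$ is the unit speed ray from $x$ to $p(x)$, and the integral is read as zero for $x\in H_0$. Then $F(\gamma x)=F(x)\circ\gamma^{-1}$ for all $\gamma\in\Gamma$. The point of the definition is that $F$ becomes large in the cusps while its derivative stays bounded.

\begin{lem}\label{average}
For all $x,y\in H$,
\[
\|F(x)\|^2\ge(1+h(x))/C
\quad\text{and}\quad
\|F(x)-F(y)\|\le C\,d(x,y).
\]
\end{lem}

\begin{proof}
The function $F(x)$ dominates the sum of $\mu(x)$ and the functions $\int_{j-1}^j\mu(c_x(t))\,dt$, $1\le j\le\lfloor h(x)\rfloor$. These summands are non-negative, so their mutual inner products are non-negative. Each has squared norm at least $1/C$, by \eqref{mu2}. This gives the first inequality.

Since $H$ is convex, it suffices to prove the second, with a uniform constant, for each $x\in H$ and all $y\in H$ sufficiently close to $x$. Write $\delta=d(x,y)$. If $x\in H_0$, then $h(y)\le\delta$, and the claim follows from \eqref{mu1}.

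If $x\notin H_0$, we may assume that $y\notin H_0$, $p(y)=p(x)$, and $\delta\le1$. Busemann functions are $1$-Lipschitz. So, after interchanging $x$ and $y$ if necessary, there is an $s\in[0,\delta]$ such that $x$ and $c_y(s)$ lie on the same horosphere about $p(x)$. For $t\ge0$, let $Y$ be the closed horoball about $p(x)$ with $c_x(t)$ on its boundary. Then $d(x,Y)=t$, $\pi_Yx=c_x(t)$, and $\pi_Yy=c_y(s+t)$. By Lemma \ref{contract},
\[
d(c_x(t),c_y(s+t))\le Ce^{-at}\delta.
\]
Moreover, the symmetric difference of the intervals $[s,s+h(x)]$ and $[0,h(y)]$ has length at most $3\delta$. Using \eqref{mu1}, we conclude that
\begin{align*}
\|F(x)-F(y)\|
&\le C\delta+\int_0^{h(x)}\|\mu(c_x(t))-\mu(c_y(s+t))\|\,dt\\
&\le C\delta+C\delta\int_0^\infty e^{-at}\,dt.\qedhere
\end{align*}
\end{proof}

\subsection{The cutoff function}
It remains to extend $F$ to $X$, to normalize it, and to measure its mass in a fundamental domain.

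\begin{proof}[Proof of Theorem \ref{cutoff}]
For $x\in X$, set
\[
\Phi(x)=F(\pi_Hx)/\|F(\pi_Hx)\|.
\]
The normalizations of two non-zero vectors $f,g$ differ by at most $2\|f-g\|/\|f\|$. Hence Lemmas \ref{contract} and \ref{average} give, for $d(x,y)\le1$,
\begin{equation}\label{Phi}
\|\Phi(x)-\Phi(y)\|^2
\le\frac{Ce^{-2a\,d(x,H)}}{1+h(\pi_Hx)}\,d(x,y)^2
\le\frac{C}{1+h(x)}\,d(x,y)^2.
\end{equation}
In the last step, we used $1+h(x)\le(1+d(x,H))(1+h(\pi_Hx))$.

Let $D$ be the Dirichlet domain of $\Gamma$ about a point with trivial stabilizer. Its translates form a locally finite cover of $X$ and overlap in null sets. Define
\[
\chi(x)=\|\Phi(x)\|_{L^2(D)}.
\]
Since $\Phi(\gamma x)=\Phi(x)\circ\gamma^{-1}$, we have $\chi(\gamma x)=\|\Phi(x)\|_{L^2(\gamma^{-1}D)}$, and therefore
\[
\sum_{\gamma\in\Gamma}\chi(\gamma x)^2=\|\Phi(x)\|^2=1.
\]
The function $\Phi(x)$ vanishes outside the ball of radius $h(\pi_Hx)+2$ about $\pi_Hx$. So all but finitely many $\chi\circ\gamma$ vanish on any given compact set. Finally, the triangle inequality in each $L^2(\gamma^{-1}D)$ yields
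\[
\sum_{\gamma\in\Gamma}|\chi(\gamma x)-\chi(\gamma y)|^2\le\|\Phi(x)-\Phi(y)\|^2.
\]
By \eqref{Phi}, $\chi$ is Lipschitz. At almost every $x$, all the $\chi\circ\gamma$ are thus differentiable. Letting $y$ tend to such an $x$ along $m$ orthonormal directions, we get $\omega(x)^2\le mC/(1+h(x))$. Since $h-r$ is bounded, the theorem follows.
\end{proof}

\section{The main results}\label{secmain}

For completeness, we begin with the standard argument for the easy inclusion.

\begin{proof}[Proof of Proposition \ref{easy}]
Points of $\Omega$ have finite stabilizers. A non-trivial isometry of finite order fixes some $x\in X$ and acts on $X_\iota$ as its differential does on the unit sphere of $T_xX$. Its fixed point set in $X_\iota$ is therefore nowhere dense. By Baire's theorem, some $z\in\Omega$ has trivial stabilizer. Choose a decreasing basis $(U_n)$ of open neighborhoods of $z$ in $X\cup\Omega$, each disjoint from its non-trivial $\Gamma$-translates.

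Given $\lambda\in\spec(A,X)$, choose $v_n\in C^\infty_c(X,E)$ with $\|v_n\|_X=1$ and $\|(A-\lambda)v_n\|_X\to0$. Each $U_n$ contains arbitrarily large balls. After translating $v_n$ by an element of the cocompact group $G$, we may thus assume that $\supp v_n\subseteq U_n$. Then $v_n$ may also be viewed as a section over $O$. In both $X$ and $O$, the supports eventually leave each compact set, so that $v_n\to0$ weakly. Hence $\lambda$ lies in both essential spectra.
\end{proof}

From now on, $O$ is geometrically finite. By \eqref{volume} and Proposition \ref{easy}, the equality statements in Theorems \ref{bottom}--\ref{second} follow from the remaining assertions, to which we now turn.

Let $\chi$ and $\omega\ge0$ be as in Theorem \ref{cutoff}. Summing over the translates of $D$ gives
\begin{equation}\label{unfold}
\int_X\chi^2f=\int_Of
\quad\text{and}\quad
\int_X|\nabla\chi|^2f=\int_O\omega^2f
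\end{equation}
for all $f\in L^1(O)$. In particular, $u\mapsto\chi u$ is a linear isometry from $L^2(O,E)$ into $L^2(X,E)$. By local finiteness, it takes $C^\infty_c(O,E)$ to compactly supported Lipschitz sections.

Let $(u_n)$ be a Weyl sequence for some $\lambda\in\spec_{\ess}(A,O)$, as in Section \ref{subweyl}. Then
\begin{equation}\label{lift}
\|\chi u_n\|_X=1,\qquad\chi u_n\to0\text{ weakly},\qquad\|\omega u_n\|_O\to0.
\end{equation}
The last assertion holds by \eqref{local}, because $\omega$ is bounded and tends to zero at infinity.

Suppose now that $A=\nabla^*\nabla+B$ is of Laplace type. Then $B$ is formally self-adjoint, so the values of $\sigma_B$ are skew-symmetric. For compactly supported Lipschitz sections $w,v$ over $X$, set
\[
q(w,v)=\la\nabla w,\nabla v\ra_X+\la Bw,v\ra_X.
\]
If $v$ is smooth, then $q(w,v)=\la w,Av\ra_X$. For $u\in C^\infty_c(O,E)$, integration by parts gives $\la\chi Au,v\ra_X=\la\nabla u,\nabla(\chi v)\ra_X+\la\chi Bu,v\ra_X$. By the product rule,
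\begin{equation}\label{commute}
\begin{split}
q(\chi u,v)=\la\chi Au,v\ra_X
&+\int_X\big\{\la\nabla\chi\otimes u,\nabla v\ra-\la\nabla u,\nabla\chi\otimes v\ra\big\}\\
&+\int_X\la\sigma_B(\nabla\chi)u,v\ra.
\end{split}
\end{equation}
For $v=\chi u$, the first integrand equals $|\nabla\chi|^2|u|^2$ and the second vanishes. With \eqref{unfold}, we obtain
\begin{equation}\label{ims}
q(\chi u,\chi u)=\la Au,u\ra_O+\|\omega u\|_O^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bottom}]
Choose real numbers $\beta<\inf\spec(A,X)$ and $t$ with $\beta<t<\lambda_{\ess}(A,X)$. The spectral projection $P$ of $\bar A$ over $X$ for $(-\infty,t]$ has finite rank. By the spectral theorem,
\begin{equation}\label{lower}
q(v,v)\ge t\|v\|_X^2-(t-\beta)\|Pv\|_X^2\ge\beta\|v\|_X^2
\end{equation}
for $v\in C^\infty_c(X,E)$. This extends to compactly supported Lipschitz sections, since each of them is a $W^{1,2}$-limit of smooth sections with supports in a fixed compact set.

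By \eqref{ims} and \eqref{lower}, $\beta-\|\omega\|_\infty^2$ is a lower bound for $A$ over $O$. If $(u_n)$ is a Weyl sequence for $\lambda\in\spec_{\ess}(A,O)$, then \eqref{lift} and \eqref{ims} give $P(\chi u_n)\to0$ and $q(\chi u_n,\chi u_n)\to\lambda$. Hence $\lambda\ge t$, by \eqref{lower}. Now let $t$ tend to $\lambda_{\ess}(A,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $(u_n)$ be a Weyl sequence for $\lambda\in\spec_{\ess}(A,O)$. In the sense of distributions,
\[
(A-\lambda)(\chi u_n)=\chi(A-\lambda)u_n+\sigma_A(\nabla\chi)u_n.
\]
For $v\in C^\infty_c(X,E)$, \eqref{unfold} therefore gives
\[
|\la\chi u_n,(A-\lambda)v\ra_X|
\le\big(\|(A-\lambda)u_n\|_O+\|\sigma_A\|_\infty\|\omega u_n\|_O\big)\|v\|_X.
\]
By \eqref{lift} and Lemma \ref{weyl}, $\lambda\in\spec_{\ess}(A,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The hypotheses on $\sigma_B$ and $V$ imply the pointwise bound $\la Bv,v\ra\ge-\frac12|\nabla v|^2-C|v|^2$. Hence, for $M\in\{O,X\}$ and $v\in C^\infty_c(M,E)$,
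\begin{equation}\label{garding}
\|\nabla v\|_M^2\le2\la Av,v\ra_M+C\|v\|_M^2\le C(\|v\|_M+\|Av\|_M)^2.
\end{equation}
The first inequality shows that $A$ is bounded from below over both spaces.

Let $(u_n)$ be a Weyl sequence for $\lambda\in\spec_{\ess}(A,O)$. The $\nabla u_n$ are bounded in $L^2$ by \eqref{garding} and tend to zero in $L^2_{\rm loc}$ by \eqref{local}. Therefore $\|\omega\nabla u_n\|_O\to0$. For $v\in C^\infty_c(X,E)$, we get from \eqref{commute} and \eqref{unfold} that
\begin{align*}
|\la\chi u_n,(A-\lambda)v\ra_X|
&\le\big(\|(A-\lambda)u_n\|_O+\|\omega\nabla u_n\|_O\big)\|v\|_X\\
&\qquad+\|\omega u_n\|_O\big(\|\nabla v\|_X+\|\sigma_B\|_\infty\|v\|_X\big).
\end{align*}
By \eqref{lift} and \eqref{garding}, Lemma \ref{weyl} applies to $w_n=\chi u_n$, and so $\lambda\in\spec_{\ess}(A,X)$.
\end{proof}

\end{document}
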